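\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Hypothesis}{Hypothesis}[section]
\newtheorem{Remark}{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}

\title[A short proof of interior degenerate Carleman estimates]{A short proof of Carleman estimates for interior degenerate non smooth parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Carleman estimate of Fragnelli and Mugnai for parabolic equations whose non smooth coefficient vanishes at an interior point. The estimate is obtained by integrating one pointwise inequality, in which a completed square takes the place of the weighted Hardy--Poincar\'e inequality. The proof gives an explicit constant and an additional term, and it needs none of the extra conditions previously imposed for $K>4/3$. The same computation covers the non divergence form and gives observability.
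\end{abstract}

\maketitle

\section{Introduction}

Diffusion coefficients that vanish somewhere occur in population genetics, in boundary layer theory and in finance. The basic linear model is $u_t-\cA u=h$, where $\cA$ is either $\cA_1u:=(au_x)_x$ or $\cA_2u:=au_{xx}$. Its null controllability is usually derived from a Carleman estimate for the adjoint problem
\begin{equation}\label{adj}
\begin{cases}
v_t+\cA v=h & \text{in } Q_T:=(0,T)\times(0,1),\\
v(t,0)=v(t,1)=0, & t\in(0,T).
\end{cases}
\end{equation}

For uniformly parabolic equations this method is due to Fursikov and Imanuvilov \cite{fi}. Weights adapted to a coefficient vanishing on the boundary were introduced in \cite{acf} and \cite{cmv}. Fragnelli and Mugnai treated an interior zero $x_0\in(0,1)$, first for $a$ of class $C^1$ away from $x_0$ in \cite{fm13}, and then for non smooth $a$ in the memoir \cite{fm}. They added singular potentials in \cite{fm17}, and amended one hypothesis of the memoir in \cite{fm21}. All our comparisons with \cite{fm} refer to its arXiv version.

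As in \cite{fm}, we always suppose that $a(x_0)=0$, that $a>0$ on $[0,1]\setminus\{x_0\}$, and that one of the following holds.

\begin{Hypothesis}[Weak degeneracy, (WD)]\label{WD}
$a\in W^{1,1}(0,1)$, and $(x-x_0)a'\le Ka$ a.e.\ for some $K\in(0,1)$.
\end{Hypothesis}

\begin{Hypothesis}[Strong degeneracy, (SD)]\label{SD}
$a\in W^{1,\infty}(0,1)$, and $(x-x_0)a'\le Ka$ a.e.\ for some $K\in[1,2)$.
\end{Hypothesis}

The main result of the memoir, \cite[Theorem 4.1]{fm}, is a Carleman estimate for $\cA_1$. Its proof faces two difficulties. The first is a zero order term of the wrong sign, which does not vanish at $x_0$. It is controlled by interpolation and a weighted Hardy--Poincar\'e inequality, with different auxiliary weights for $K\le4/3$ and $K>4/3$, and with a monotonicity assumption in the second range. The other difficulty is integration by parts across $x_0$. This takes an appendix, a characterization of the weighted spaces and, for $K>3/2$, two more assumptions.

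These assumptions are still made in \cite{fm17}. For boundary degeneracy, the later proof in \cite{dlv} also rests on Hardy--Poincar\'e inequalities and a distinction of cases in $K$, while \cite{gyz} justifies the computations for $a=x^\alpha$, $\alpha<1$, through a sequence of non degenerate problems.

Here both difficulties are removed. For the first we use the identity
\begin{equation}\label{square}
aw_x^2+\tau^2\frac{y^2}{a}w^2+\tau(yw^2)_x=a\Big(w_x+\tau\frac ya w\Big)^2+\tau w^2,
\qquad y:=x-x_0 .
\end{equation}
It bounds $\tau w^2$, up to a derivative, by the two terms that the Carleman computation produces, and it holds for every positive $a$. For the second, we make all estimates \emph{before} integrating. No term containing $a'$ is then ever integrated, and only one function has to be examined at $x_0$.

The ingredients are classical. We use the weight of \cite{fm} and the usual splitting of the conjugated operator \cite{fi,acf}. Pointwise weighted identities are a well known route to Carleman estimates, see \cite{flz}, and \eqref{id2} below is an identity of Rellich type. For $a=1$, \eqref{square} is the standard proof of Heisenberg's inequality, for which see \cite{fs}. Our contribution is the observation that this square can replace the Hardy--Poincar\'e inequality, and the resulting proof under Hypothesis \ref{WD} or \ref{SD} alone.

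Section \ref{sec2} contains the function spaces and two elementary lemmas. The main theorem is proved in Section \ref{secdiv}, using nothing else. The remaining parts are complements: Section \ref{secnondiv} treats the non divergence form, Section \ref{secobs} treats observability and null controllability, and Section \ref{secfinal} discusses the scope of the results.

\section{Mathematical tools and preliminary results}\label{sec2}

Throughout we write
\[
y:=x-x_0,\qquad b:=\frac{y^2}{a},\qquad \Omega:=[0,1]\setminus\{x_0\}.
\]
The spaces are those of \cite{fm}. The space $\cH^1_a$ consists of the $u\in L^2(0,1)$ with $\sqrt a\,u'\in L^2(0,1)$ and $u(0)=u(1)=0$ which are absolutely continuous on $[0,1]$ in case (WD), and locally absolutely continuous on $\Omega$ in case (SD). Further,
\begin{gather*}
\cH^2_a:=\{u\in\cH^1_a: au'\in H^1(0,1)\},\\
\cH^1_{1/a}:=\{u\in H^1_0(0,1):u/\sqrt a\in L^2(0,1)\},\qquad
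\cH^2_{1/a}:=\cH^1_{1/a}\cap H^2(0,1).
\end{gather*}
With $\|\cdot\|$ denoting the norm of $L^2(0,1)$, the squared norms of $\cH^1_a$ and $\cH^1_{1/a}$ are $\|u\|^2+\|\sqrt a\,u'\|^2$ and $\|u/\sqrt a\|^2+\|u'\|^2$. For $\cH^2_a$ and $\cH^2_{1/a}$ one adds $\|(au')'\|^2$ and $\|\sqrt a\,u''\|^2$, respectively. Finally,
\[
\cS_1:=L^2(0,T;\cH^2_a)\cap H^1(0,T;\cH^1_a),\qquad
\cS_2:=L^2(0,T;\cH^2_{1/a})\cap H^1(0,T;\cH^1_{1/a}).
\]

The next facts are familiar, compare \cite{fm13}, and we include their proofs.

\begin{Lemma}\label{lemb}
For $x\in\Omega$ we have
\[
b(x)\le M:=\max\{b(0),b(1)\}\qquad\text{and}\qquad
0\le\int_{x_0}^x\frac{\xi-x_0}{a(\xi)}\,d\xi\le\frac{b(x)}{2-K}.
\]
\end{Lemma}

\begin{proof}
Since $yb'=(2-ya'/a)b\ge(2-K)b$, the function $b$ increases with $|y|$ on each side of $x_0$, and $|y|/a=b/|y|\le|b'|/(2-K)$. Integrate the last inequality.
\end{proof}

\begin{Lemma}\label{lemx0}
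\textup{(i)} If $G:\Omega\to[0,\infty)$ is integrable, there is a sequence $\delta_n\downarrow0$ such that $\delta_n\big(G(x_0+\delta_n)+G(x_0-\delta_n)\big)\to0$.

\textup{(ii)} In case \textup{(SD)}, every $u\in\cH^2_a$ satisfies $|au'|\le\|(au')'\|\,|y|^{1/2}$.
\end{Lemma}

\begin{proof}
(i) Otherwise $G(x_0+\delta)+G(x_0-\delta)\ge c/\delta$ for some $c>0$ and all small $\delta$, contradicting integrability.

(ii) Since $a\le C|y|$, the function $(au')^2/|y|\le Ca(u')^2$ is integrable. Hence the continuous function $au'$ vanishes at $x_0$, and the Cauchy--Schwarz inequality gives the claim.
\end{proof}

\section{Carleman estimates for degenerate non smooth problems}

\subsection{The divergence case}\label{secdiv}

Fix $c_1>0$ and $c_2>M/(2-K)$, and set
\[
\Theta(t):=\frac1{[t(T-t)]^4},\qquad
\rho(x):=\int_{x_0}^x\frac{\xi-x_0}{a(\xi)}\,d\xi-c_2,\qquad
\vp:=c_1\Theta\rho .
\]
By Lemma \ref{lemb}, $\rho$ is continuous and $-c_2\le\rho<0$ on $[0,1]$. For $s>0$ we put $\tau(t):=sc_1\Theta(t)$, so that $s\vp=\tau\rho$.

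\begin{Theorem}\label{main}
Assume Hypothesis \ref{WD} or \ref{SD}. There is $s_0>0$ such that, for all $s\ge s_0$, every solution $v\in\cS_1$ of \eqref{adj} with $\cA=\cA_1$ satisfies
\begin{multline}\label{carl}
\int_{Q_T}\Big(\tau av_x^2+\tau^2v^2+\tau^3\frac{(x-x_0)^2}{a}v^2\Big)e^{2s\vp}\,dxdt\\
\le\frac{3}{2-K}\left(\int_{Q_T}h^2e^{2s\vp}\,dxdt
+4\int_0^T\tau\Big[(x-x_0)av_x^2e^{2s\vp}\Big]_{x=0}^{x=1}dt\right).
\end{multline}
\end{Theorem}

\begin{Remark}
Dropping the term $\tau^2v^2$ gives \cite[Theorem 4.1]{fm}, for the same weights and solutions, with $C=12/\big((2-K)\min\{c_1,c_1^3\}\big)$. The class of coefficients is strictly larger here. For instance, $a=|y|^{7/4}e^{-\lambda y^2}$ satisfies Hypothesis \ref{SD}, necessarily with $K\ge7/4$. For large $\lambda$ it is not monotone on $(x_0,1)$, so it violates \cite[Hypothesis 4.1]{fm}.
\end{Remark}

\subsubsection*{Proof of Theorem \ref{main}}
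Let $\ve:=(2-K)/4$. Since $|\Theta'|+|\Theta''|\le C\Theta^2$, we can choose $s_0$ so that, for $s\ge s_0$,
\begin{equation}\label{s0}
2|\tau'|\le\ve\tau^2,\qquad c_2|\tau''|\le2\ve\tau^2 .
\end{equation}
Put $w:=e^{\tau\rho}v$ and $V:=\tau^2b-\tau'\rho$. Then
\begin{equation}\label{wx}
e^{\tau\rho}av_x=aw_x-\tau yw,
\end{equation}
and the equation becomes $e^{\tau\rho}h=L^+w+L^-w$, where
\[
L^+w:=(aw_x)_x+Vw,\qquad L^-w:=w_t-\tau(2yw_x+w).
\]
For a.e.\ $t$ we have $v(t)\in\cH^2_a$ and $v_t(t)\in\cH^1_a$. For such $t$ the functions $a$, $1/a$, $V$, $w$, $w_t$, $w_x$ are locally absolutely continuous on $\Omega$, so the product rule applies there. Define
\begin{gather*}
N:=aw_x^2+\tau^2bw^2,\qquad E:=\tfrac12(Vw^2-aw_x^2),\\
F:=aw_x(w_t-\tau w)-\tau y\,(aw_x^2+Vw^2+2\ve\tau w^2).
\end{gather*}
We start with the distributed terms.

\begin{Lemma}\label{point}
For $s\ge s_0$, almost everywhere in $Q_T$,
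\begin{equation}\label{pw}
\ve(\tau N+\tau^2w^2)+E_t+F_x\le\tfrac14h^2e^{2s\vp}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\kappa:=2-ya'/a\ge4\ve$. By the product rule,
\begin{align}
L^+w\cdot w_t&=E_t+(aw_xw_t)_x-\tfrac12V_tw^2,\label{id1}\\
L^+w\cdot(2yw_x+w)&=\big(aww_x+y(aw_x^2+Vw^2)\big)_x-\kappa aw_x^2-yV_xw^2.\label{id2}
\end{align}
Here $V_t=2\tau\tau'b-\tau''\rho$ and $yV_x=(\kappa\tau^2-\tau')b$. Subtracting $\tau$ times \eqref{id2} from \eqref{id1}, and then using \eqref{s0}, we get
\begin{align*}
L^+w\,L^-w-E_t-F_x
&=\kappa\tau N-2\tau\tau'bw^2+\tfrac12\tau''\rho w^2+2\ve\tau^2(yw^2)_x\\
&\ge\ve\tau N-\ve\tau^2w^2+2\ve\tau\big(N+\tau(yw^2)_x\big).
\end{align*}
By \eqref{square}, $N+\tau(yw^2)_x\ge\tau w^2$. Finally, $L^+w\,L^-w\le\frac14(L^+w+L^-w)^2=\frac14h^2e^{2s\vp}$.
\end{proof}

As for the boundary terms, the point $x_0$ contributes nothing.

\begin{Lemma}\label{flux}
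For a.e.\ $t$ there is a sequence $\delta_n\downarrow0$ such that
\[
\int_{\{|y|>\delta_n\}}F_x\,dx\longrightarrow-B(t),\qquad
B(t):=\tau\big[yav_x^2e^{2s\vp}\big]_{x=0}^{x=1}.
\]
\end{Lemma}

\begin{proof}
Fix $t$ as above. At $x=0$ and $x=1$ we have $w=w_t=0$, so $[F]_{x=0}^{x=1}=-B(t)$. It remains to show that $F(x_0+\delta_n)-F(x_0-\delta_n)\to0$.

By \eqref{wx} and the boundedness of $b$, the function $G:=aw_x^2+w^2+w_t^2$ is integrable, and
\[
F=e^{\tau\rho}av_x(w_t-\tau w)+O(|y|G).
\]
Choose $\delta_n$ by Lemma \ref{lemx0}(i), so that $|y|G\to0$ along $x_0\pm\delta_n$. In case (WD) the first term on the right is continuous on $[0,1]$. In case (SD) it is $O\big((|y|G)^{1/2}\big)$ by Lemma \ref{lemx0}(ii). The claim follows in both cases.
\end{proof}

We can now conclude. Both $v$ and $\sqrt a\,v_x$ belong to $H^1(0,T;L^2(0,1))$, the function $b$ is bounded, and for every $k$ we have $\tau^ke^{\tau\rho}\to0$ uniformly as $t\to0,T$. Hence $\tau N+\tau^2w^2\in L^1(Q_T)$, and $E$ belongs to $W^{1,1}(0,T;L^1(0,1))$ and vanishes at $t=0,T$. Integrate \eqref{pw} over $\{|y|>\delta_n\}$, let $n\to\infty$, and then integrate in $t$. This gives
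\[
\ve\int_{Q_T}(\tau N+\tau^2w^2)\,dxdt\le\frac14\int_{Q_T}h^2e^{2s\vp}\,dxdt+\int_0^TB\,dt .
\]
By \eqref{wx}, $(av_x^2+\tau^2bv^2)e^{2s\vp}\le3N$, and \eqref{carl} follows. \qed

\subsection{The non divergence case}\label{secnondiv}

The next statement contains \cite[Theorem 4.2]{fm}, without the monotonicity condition required there for $K\ge1/2$.

\begin{Theorem}\label{nondiv}
Assume Hypothesis \ref{WD} or \ref{SD}, and $ya'/a\in W^{1,\infty}(0,1)$. Let $d_1,d_2,R>0$ be such that
\[
\psi(x):=d_1\Big(\int_{x_0}^x\frac{\xi-x_0}{a(\xi)}e^{R(\xi-x_0)^2}d\xi-d_2\Big)<0\quad\text{on }[0,1].
\]
There are $C,s_0>0$ such that, for all $s\ge s_0$, every solution $v\in\cS_2$ of \eqref{adj} with $\cA=\cA_2$ satisfies
\begin{multline*}
\int_{Q_T}\Big(s\Theta v_x^2+s^2\Theta^2\frac{v^2}a+s^3\Theta^3\frac{y^2}{a^2}v^2\Big)e^{2s\Theta\psi}\,dxdt\\
\le C\left(\int_{Q_T}\frac{h^2}ae^{2s\Theta\psi}\,dxdt
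+sd_1\int_0^T\Theta\big[yv_x^2e^{2s\Theta\psi}\big]_{x=0}^{x=1}dt\right).
\end{multline*}
\end{Theorem}

By Lemma \ref{lemb}, all values of $d_2$ allowed in \cite{fm} make $\psi$ negative.

We repeat the previous computation with a general function $g$ in place of $y$, in a form that will also serve in Section \ref{secobs}. Write $\cA u=(pu_x)_x/m$, where $(m,p)=(1,a)$ for $\cA_1$ and $(m,p)=(1/a,1)$ for $\cA_2$. In both cases $p=am$.

\begin{Proposition}\label{general}
Let $\cA=\cA_i$ with $i\in\{1,2\}$. Assume Hypothesis \ref{WD} or \ref{SD} and, if $i=2$, that $ya'/a\in W^{1,\infty}(0,1)$. Let $J\subset\Omega$ be a compact set, possibly empty, on which $a'$ is essentially bounded. Let $g\in C^2([0,1])$ satisfy $g(x_0)=0$ and, for some $c>0$,
\[
\kappa:=2g'-ga'/a\ge c,\qquad |g|\ge c|y|\qquad\text{a.e.\ outside }J.
\]
Let $\rho$ now denote a primitive of $g/a$ which is negative on $[0,1]$, and let $\tau:=s\Theta$. There are $C,s_0>0$ such that, for all $s\ge s_0$, every solution $v\in\cS_i$ of \eqref{adj} satisfies
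\begin{multline*}
\int_{Q_T}\big(\tau pv_x^2+\tau^2mv^2+\tau^3mbv^2\big)e^{2\tau\rho}\,dxdt
\le C\int_{Q_T}mh^2e^{2\tau\rho}\,dxdt\\
+C\int_0^T\max\{B,0\}\,dt+C\int_0^T\!\!\int_J(\tau v_x^2+\tau^3v^2)e^{2\tau\rho}\,dxdt,
\end{multline*}
where $B:=\tau[gpv_x^2e^{2\tau\rho}]_{x=0}^{x=1}$.
\end{Proposition}

\begin{proof}
Note that $|g|\le C|y|$, so $g/a$ is integrable and $g^2/a\le Cb$ is bounded. The function $q:=(mg)'/m$ equals $g'$ or $g'-(g/y)(ya'/a)$, so it is Lipschitz. Put $w:=e^{\tau\rho}v$ and $V:=\tau^2g^2/a-\tau'\rho$. Then $e^{\tau\rho}pv_x=pw_x-\tau mgw$ and $me^{\tau\rho}h=L^+w+mL^-w$, where
\[
L^+w:=(pw_x)_x+mVw,\qquad L^-w:=w_t-\tau(2gw_x+qw).
\]
Set
\begin{gather*}
N:=pw_x^2+\tau^2mbw^2,\qquad E:=\tfrac12(mVw^2-pw_x^2),\\
F:=pw_x(w_t-\tau qw)-\tau g(pw_x^2+mVw^2).
\end{gather*}

\emph{Distributed terms.} Identities \eqref{id1} and \eqref{id2} become
\begin{align*}
L^+w\cdot w_t&=E_t+(pw_xw_t)_x-\tfrac12mV_tw^2,\\
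L^+w\cdot(2gw_x+qw)&=\big(qpww_x+g(pw_x^2+mVw^2)\big)_x-\kappa pw_x^2-pq'ww_x-mgV_xw^2 .
\end{align*}
Since $gV_x=(\kappa\tau^2-\tau')g^2/a$, they give
\begin{gather*}
L^+w\,L^-w=E_t+F_x+\kappa\tau\Big(pw_x^2+\tau^2\frac{g^2}amw^2\Big)+r,\\
r:=\Big(\frac{\tau''\rho}2-2\tau\tau'\frac{g^2}a\Big)mw^2+\tau pq'ww_x .
\end{gather*}
We have $|\tau'|+|\tau''|\le C\tau^2/s$, $\tau\ge s/C$ and $p\le Cm$. Hence $|r|\le Cs^{-1/2}(\tau N+\tau^2mw^2)$ for $s\ge1$. Thus, for some $c'>0$,
\begin{equation}\label{pw2}
c'\tau N+E_t+F_x\le\tfrac14mh^2e^{2\tau\rho}+C\chi_J\tau N+Cs^{-1/2}(\tau N+\tau^2mw^2).
\end{equation}

\emph{Boundary terms.} Both $\sqrt m\,v$ and $\sqrt p\,v_x$ belong to $H^1(0,T;L^2(0,1))$, so $E_t$ is integrable with integral zero, as before. For a.e.\ $t$ the function $G:=pw_x^2+mw^2+mw_t^2$ is integrable, and
\[
F=e^{\tau\rho}pv_x(w_t-\tau qw)+O(|y|G).
\]
The first term is $O\big((|y|G)^{1/2}\big)$ if $i=1$ and (SD) holds, and it is continuous on $[0,1]$ in all other cases. So $\int_{\{|y|>\delta_n\}}F_x\,dx\to-B$, with $\delta_n$ as in Lemma \ref{lemx0}(i).

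\emph{Zero order term.} We claim that, for a.e.\ $t$,
\begin{equation}\label{unc}
\tau\int_0^1mw^2\,dx\le C\int_0^1N\,dx .
\end{equation}
The analogue of \eqref{square} is
\[
N+\tau(myw^2)_x=p\Big(w_x+\tau\frac yaw\Big)^2+\tau(my)'w^2 .
\]
Now $(my)'=m$ if $i=1$, and $(my)'\ge(1-K)m$ if $i=2$. Integrating over $\{|y|>\delta_n\}$ and letting $n\to\infty$ therefore proves \eqref{unc}, unless $i=2$ and (SD) holds. In that case $w(t,x_0)=0$, because $w(t)$ is continuous, $w^2/a$ is integrable and $a\le C|y|$. Then \eqref{unc} follows from
\[
\frac{\tau w^2}a\le\frac{\tau^2y^2w^2}{a^2}+\frac{w^2}{4y^2}
\]
and the classical Hardy inequality $\int_0^1w^2/y^2\,dx\le4\int_0^1w_x^2\,dx$, valid for $w\in H^1(0,1)$ vanishing at $x_0$.

Now integrate \eqref{pw2} as in the proof of Theorem \ref{main}. By \eqref{unc}, its last term is absorbed for large $s$, and the integral of $\tau^2mw^2$ is bounded by a multiple of that of $\tau N$. Since $N$ and $(pv_x^2+\tau^2mbv^2)e^{2\tau\rho}$ are comparable, uniformly in $s$, the proposition follows.
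\end{proof}

\begin{proof}[Proof of Theorem \ref{nondiv}]
Apply Proposition \ref{general} with $J=\emptyset$, $g=ye^{Ry^2}$, $\rho=\psi/d_1$, and $sd_1$ in place of $s$. Here $\kappa=e^{Ry^2}(2+4Ry^2-ya'/a)\ge2-K$. Both endpoints contribute nonnegative terms to $B$, so the factor $e^{Ry^2}\le e^R$ goes into the constant.
\end{proof}

\section{Observability inequality and application to null controllability}\label{secobs}

In this section $\cA=\cA_1$, and we assume the following.

\begin{Hypothesis}\label{hobs}
Hypothesis \ref{WD} or \ref{SD} holds, $a$ is locally Lipschitz on $\Omega$, and $\omega\subset(0,1)$ is an open set meeting both $(0,x_0)$ and $(x_0,1)$.
\end{Hypothesis}

Any open interval containing $x_0$ is admissible. The Lipschitz condition is automatic in case (SD). In case (WD) it follows from \cite[Hypothesis 5.2]{fm}, by solving the identity assumed there for $a'$.

We use the fact, proved in \cite{fggr}, that $\cA_1$ with domain $\cH^2_a$ is self-adjoint and nonpositive in $L^2(0,1)$. Solutions are understood in the sense of the semigroup it generates.

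\begin{Proposition}\label{obs}
Assume Hypothesis \ref{hobs}. There is $C_T>0$ such that, for every $v_T\in L^2(0,1)$, the function $v(t)=e^{(T-t)\cA_1}v_T$ satisfies
\begin{equation}\label{obsineq}
\int_0^1v^2(0,x)\,dx\le C_T\int_0^T\!\!\int_\omega v^2\,dxdt .
\end{equation}
\end{Proposition}

\begin{Theorem}\label{null}
Assume Hypothesis \ref{hobs}. For every $u_0\in L^2(0,1)$ there is $h\in L^2(Q_T)$, with $\int_{Q_T}h^2\,dxdt\le C_T\|u_0\|^2$, such that the solution of $u_t-\cA_1u=h\chi_\omega$, $u(0)=u_0$, satisfies $u(T)=0$.
\end{Theorem}

\begin{proof}[Proof of Proposition \ref{obs}]
By density we may take $v_T\in D(\cA_1^2)$, so that $v\in\cS_1$. As in \cite{fi} and, for degenerate equations, \cite{dlv}, we let the slope of the weight change sign inside $\omega$. Choose intervals $[\alpha_1,\beta_1]\subset\omega\cap(0,x_0)$ and $[\alpha_2,\beta_2]\subset\omega\cap(x_0,1)$ of positive length, and let $J$ be their union. Take $g\in C^2([0,1])$ with
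\[
g=e^{\lambda x}\ \text{ on }[0,\alpha_1],\qquad g=y\ \text{ on }[\beta_1,\alpha_2],\qquad g=-e^{-\lambda x}\ \text{ on }[\beta_2,1].
\]
On the middle interval $\kappa\ge2-K$, and on the outer ones $\kappa\ge|g|(2\lambda-|a'|/a)$. So Proposition \ref{general} applies for large $\lambda$, and $B\le0$ because $g(0)>0>g(1)$.

Fix $s=s_0$. Then $\tau^2e^{2\tau\rho}$ has a positive lower bound for $T/4\le t\le3T/4$, and $(\tau+\tau^3)e^{2\tau\rho}\le C(T-t)$ in $Q_T$. Since $\|v(t)\|$ is nondecreasing, we get
\[
\|v(0)\|^2\le C\int_0^T\!\!\int_J(T-t)(v_x^2+v^2)\,dxdt .
\]
The gradient is removed by Caccioppoli's argument. Let $\zeta\in C_c^\infty(\omega\setminus\{x_0\})$ equal $1$ on $J$. Then
\[
\frac d{dt}\int_0^1\zeta^2v^2\,dx=2\int_0^1av_x(\zeta^2v)_x\,dx\ge\int_0^1a\zeta^2v_x^2\,dx-4\int_0^1a(\zeta')^2v^2\,dx .
\]
Multiplying by $T-t$ and integrating gives $\int_0^T\!\int_J(T-t)v_x^2\,dxdt\le C\int_0^T\!\int_\omega v^2\,dxdt$.
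\end{proof}

\begin{proof}[Proof of Theorem \ref{null}]
This is the usual duality argument. By \eqref{obsineq}, the map $v\chi_\omega\mapsto-\int_0^1u_0v(0)\,dx$ is a well defined linear functional on a subspace of $L^2(Q_T)$, of norm at most $C_T^{1/2}\|u_0\|$. Represent it by an $h$ of the same norm. For every $v_T$, Duhamel's formula gives
\[
\int_0^1u(T)v_T\,dx=\int_0^1u_0v(0)\,dx+\int_0^T\!\!\int_\omega hv\,dxdt=0. \qedhere
\]
\end{proof}

\section{Final comments}\label{secfinal}

\noindent\textbf{Comment 1.} The term $\tau^2v^2$ in \eqref{carl} absorbs any bounded potential. Hence Theorem \ref{main} holds for $v_t+\cA_1v-cv=h$ with $c\in L^\infty(Q_T)$, after enlarging $s_0$ and the constant. The same is true of Theorem \ref{nondiv}.

\medskip
\noindent\textbf{Comment 2.} The proofs of the Carleman estimates use only that $\Theta$ is positive, tends to infinity at $0$ and $T$, and satisfies $|\Theta'|+|\Theta''|\le C\Theta^2$. So the exponent $4$ in its definition can be replaced by any exponent $k\ge2$.

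\medskip
\noindent\textbf{Comment 3.} In \cite[Proposition 5.1]{fm}, observability is also stated for $\omega$ lying on one side of $x_0$. In case (SD) this cannot hold. Indeed, by Lemma \ref{lemx0}(ii), multiplication by $\chi_{(0,x_0)}$ preserves $\cH^2_a$ and commutes with $\cA_1$. A datum $v_T\ne0$ supported on the side opposite to $\omega$ then gives $v=0$ on $(0,T)\times\omega$, whereas $v(0)\ne0$ by the spectral theorem. We do not treat one-sided observability in case (WD), nor observability for $\cA_2$. For one-sided control with power coefficients, see \cite{cfm}.

\end{document}
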